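\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\WTP}{\texttt{WTP}}
\newcommand{\spara}[1]{\smallbreak\noindent\textbf{#1}}

\title{The Approximation Threshold of\\ Bandit Two-Stage Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Two-Stage Submodular Maximization (\texttt{O2SSM}), a learner repeatedly commits to $\ell$ of $n$ elements and earns the maximum of a monotone submodular function over the feasible subsets of its choice. \citet{nsit} treated weighted threshold potentials with full information, and left open general submodular objectives and bandit feedback. We determine the best approximation factor for general objectives when only the reward is observed.
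Under a second-stage cardinality constraint $k$, an efficient learner attains the factor $\frac{k}{2k+2}-\eps$, while any factor above $\frac{k}{2k-1}$ requires $\Omega(n^{k+1})$ rounds. The threshold for large $k$ is therefore $1/2$, strictly below the $1-1/e$ that full information allows. When each objective carries its own $p$ matroid constraints, the threshold is exactly $(1-e^{-(p+1)})/(p+1)$. The lower bounds are unconditional, and they hold for i.i.d.\ weighted threshold potentials with noiseless feedback.
\end{abstract}

\section{Introduction}

\citet{balkanski} introduced \emph{Two-Stage Submodular Maximization} as a model for shrinking a ground set $V$ before the objective is known. One first keeps a set $S\subseteq V$ of at most $\ell$ elements. A monotone submodular function $f$ then arrives and is maximized over the subsets of $S$ that belong to a feasible family $\calI$. The resulting reward is
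\begin{equation}\label{eq:reward}
F(S)=\max\{f(I): I\subseteq S,\ I\in\calI\}.
\end{equation}
In a recommender system, $S$ is a shortlist, $f$ is a user's utility, and $\calI$ describes the bundles that the user can take.

\citet{nsit} defined the online version, \texttt{O2SSM}, in which the shortlist is revised as users arrive. Their algorithm, \texttt{RAOCO}, handles weighted threshold potential (\WTP) objectives. Its approximation factor is $(1-1/e)^2$ for matroids, and tends to $1-1/e$ for a cardinality constraint $k\to\infty$. After every round it needs a full description of the user's utility. A platform is more likely to see a single number, the value that the user obtained. \citet{nsit} ask whether their guarantees extend to general submodular objectives and to such \emph{bandit feedback}.

For one-stage problems, bandit feedback worsens the regret but leaves the factor $1-1/e$ intact \citep{streeter,wanzhang,nt}. Our main contribution is to show that a second stage changes this, and to find the factor that remains.
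\begin{itemize}
\item \textbf{Cardinality constraints.} An efficient bandit learner attains the factor $\frac{k}{2k+2}-\eps$ for all monotone submodular objectives. For any factor above $\frac{k}{2k-1}$, every learner has linear regret for $\Omega(n^{k+1})$ rounds, even on \WTP{} objectives. So the threshold for large $k$ is $1/2$, and the guarantee of \texttt{RAOCO} does not survive bandit feedback.
\item \textbf{Matroid constraints.} If each objective comes with its own $p$ matroids, the threshold is exactly $(1-e^{-(p+1)})/(p+1)$. For $p=1$ this is $\frac12(1-e^{-2})\approx0.432$, the ratio of Replacement Greedy \citep{stan}. The algorithm also applies to a fixed matroid, where it improves on $(1-1/e)^2\approx0.400$ with less feedback and for more objectives.
\end{itemize}

The new ingredient in the algorithm is a \emph{deletion inequality}. It says that when the last second-stage slot is valuable, the elements of $S$ are easy to replace. This is what raises the factor from $0.432$ to $1/2$ under cardinality constraints.

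The lower bound must hide a good set from a learner who sees exact rewards, so it has to match whole reward distributions and not just their means. We start from a small gadget in which planted elements and decoys have the same expected marginal value. We multiply the objective by a random scale with density proportional to $\xi^{-2}$. Away from the two ends of its range, the reward distribution then depends on the gadget only through its mean. Finally, we cancel every remaining difference exactly, by mixing in \WTP{} objectives of negligible total value.

\section{Related work}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Reference & Setting & Objective & Constraint & Factor\\
\midrule
\citet{balkanski} & Offline & Submodular & Cardinality & $1-1/e-o_k(1)$\\
\citet{stan} & Offline & Submodular & Matroid & $(1-e^{-2})/2$\\
\citet{nsit} & Full information & \WTP & Cardinality & $(1-\frac1e)(1-e^{-k}k^k/k!)$\\
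\citet{nsit} & Full information & \WTP & Matroid & $(1-1/e)^2$\\
\midrule
Theorem~\ref{thm:alg} & Bandit & Submodular & Cardinality & $k/(2k+2)-\eps$\\
Theorem~\ref{thm:lb} & Bandit & \WTP & Cardinality & at most $k/(2k-1)$\\
Theorem~\ref{thm:alg} & Bandit & Submodular & $p$ matroids & $(1-e^{-(p+1)})/(p+1)$\\
Theorem~\ref{thm:lb} & Bandit & \WTP & $p$ matroids & at most $(1-e^{-(p+1)})/(p+1)$\\
\bottomrule
\end{tabular}
\caption{Approximation factors for two-stage submodular maximization. The two impossibility results hold for horizons up to $\Omega(n^{k+1})$. In the last two rows the matroids may change between rounds, and in the last row $k$ is an arbitrary constant.}
\label{tab}
\end{table}

\spara{Two-Stage Submodular Maximization.}
Table~\ref{tab} lists the closest results. \citet{yang} extended Replacement Greedy to $p$-matroid constraints, with ratio $(1-e^{-(p+1)})/(p+1)$. Our insertion inequality \eqref{eq:ins-mat} is the exchange argument of \citet{stan} and \citet{yang}, applied to the reward function. \citet{fujii} describe the model in which each objective has its own matroid, and give an online Replacement Greedy for dictionary selection that observes each data point. None of these works treats bandit feedback.

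\spara{(One-stage) Bandit Submodular Maximization.}
Sublinear $(1-1/e)$-regret is known for cardinality constraints \citep{streeter} and for matroids \citep{wanzhang}. \citet{pasteris} play independent samples from one distribution, updated by exponential weights \citep{auer}. \citet{nt} randomize the number of samples to handle all monotone submodular functions, and pay for exploration out of the slack in the approximation factor. Our algorithm follows their template, and its guarantee for matroids combines that template with \eqref{eq:ins-mat}.

\spara{Lower Bounds.}
Hiding an optimal set behind a function that looks symmetric goes back to \citet{nw}, and was made systematic by \citet{vondrak}. Those arguments smooth a single submodular function. Here the reward is a constrained maximum, and its distribution must be symmetric too. \citet{han} and \citet{tajdini} prove bandit lower bounds for nonlinear set rewards, but against benchmarks other than a constant fraction of the optimum. Our grid gadget is a bad local optimum for coverage, with the ratio $k/(2k-1)$ familiar from local search \citep{nwf}. The density $\xi^{-2}$ is the equal-revenue distribution of auction theory.

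\section{Technical Preliminary}

\spara{Submodular Functions.}
Let $V=[n]$. All objectives $f:2^V\to\mathbb R_+$ are monotone and submodular, with $f(\emptyset)=0$. We write $I+v$ and $I-v$ for adding and removing an element, and $f(v\mid I)=f(I+v)-f(I)$. We use two standard facts. First,
\begin{equation}\label{eq:sub1}
\textstyle\sum_{o\in I^*}f(o\mid I)\ge f(I^*)-f(I)\qquad\text{for all } I,I^*\subseteq V.
\end{equation}
Second, if $X_1,X_2,\ldots\subseteq I$ and no element lies in more than $p$ of these sets, then
\begin{equation}\label{eq:sub2}
\textstyle\sum_j\bigl[f(I)-f(I\setminus X_j)\bigr]\le p\,f(I).
\end{equation}
To see \eqref{eq:sub2}, order $I$ and bound the $j$th term by the sum, over $v\in X_j$, of the marginal value of $v$ given its predecessors in $I$.

\spara{Matroids.}
For any two bases $B,B'$ of a matroid there is a bijection $\sigma:B'\to B$ such that $B-\sigma(o)+o$ is a base for every $o\in B'$ \citep{brualdi}.

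\spara{Weighted Threshold Potentials.}
A \WTP{} function \citep{stobbe} has the form $f(I)=\sum_j c_j\min\{b_j,\sum_{v\in I}w_{jv}\}$ with nonnegative parameters. Every such function is monotone and submodular. Weighted coverage functions are the case $b_j=1$ and $w_{jv}\in\{0,1\}$.

\section{Bandit Two-Stage Submodular Maximization}

An \emph{instance} is a pair $(f,\calI)$, with reward function $F$ given by \eqref{eq:reward}. An adversary fixes instances $(f_t,\calI_t)$, $t\in[T]$, with $f_t\le1$. In round $t$ the learner chooses a set $S_t$ with $|S_t|\le\ell\le n$. It earns $F_t(S_t)$ and observes only this number. Its $\alpha$-regret is
\[
\Reg_{\alpha,T}=\alpha\max_{|O|\le\ell}\sum_{t=1}^TF_t(O)-\sum_{t=1}^TF_t(S_t).
\]
We consider two models of second-stage constraints.
\begin{itemize}
\item In $\Card(k)$, every $\calI_t$ consists of the sets of size at most $k$, for a known $k<\ell$.
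\item In $\Mat(p)$, every $\calI_t$ is an intersection of $p\ge1$ matroids. These may depend on $t$ and are not shown to the learner. We write $\alpha_p=(1-e^{-(p+1)})/(p+1)$.
\end{itemize}
Treating every set as a separate arm gives sublinear $1$-regret, but only after about $\binom n\ell$ rounds. We therefore call $\alpha$ \emph{learnable with exponents $(C,\gamma)$}, where $\gamma>0$, if some learner guarantees $\E[\Reg_{\alpha,T}]=O(n^CT^{1-\gamma})$ for all $n$, $\ell$ and $T$.

\section{Our Algorithm}

\subsection{Description of the Algorithm}

Algorithm~\ref{alg} maintains a distribution $\pi$ over $V$. Let $B_m$ denote the set of elements obtained in $m$ independent draws from $\pi$. In most rounds the algorithm plays $B_\ell$. In the others it tests a uniformly random element on top of $B_m$, for a random $m$. The distribution $w$ of $m$ is the only part of the algorithm that depends on the model.

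\begin{algorithm}[ht]
\caption{Two-Stage Exponential Weights}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Uses:} $\eps\in(0,1)$ and the distribution $w$ on $\{0,\dots,\ell-1\}$ of Lemma~\ref{lem:lin}
\State $u_v\gets1$ for all $v\in V$
\For{$t=1$ to $T$}
\State $\pi_t\gets u/\|u\|_1$; draw $v_1,\dots,v_\ell$ independently from $\pi_t$
\State With probability $1-\eps$, play $\{v_1,\dots,v_\ell\}$
\State Otherwise, draw $m\sim w$ and a uniform $v\in V$, play $\{v_1,\dots,v_m,v\}$,
\Statex \hspace{3em} observe the reward $y$, and set $u_v\gets u_v(1+\eps y/\ell)$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Main Result}

\begin{theorem}\label{thm:alg}
In $\Card(k)$, let $\alpha=k/(2k+2)$. In $\Mat(p)$, let $\alpha=(1-r^\ell)/(p+1)$, where $r=\max\{0,1-(p+1)/\ell\}$. Algorithm~\ref{alg} runs in polynomial time per round, and for every $T$,
\[
\E[\Reg_{\alpha-2\eps,T}]\le 2\ell^2n\ln n/\eps^2 .
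\]
In particular, for fixed $p$, a suitable $\eps=\Theta(1/\ell)$ gives $\E[\Reg_{\alpha_p,T}]=O(\ell^4n\log n)$ in $\Mat(p)$.
\end{theorem}

The proof rests on the following lemma, which is proved in Appendix~\ref{app:lin}. It shows that if the elements of $O$ do no better in the tests than a fresh draw from $\pi$, then $B_\ell$ is already competitive with $O$.

\begin{lemma}\label{lem:lin}
In either model there is a distribution $w$, computable in polynomial time from $(\ell,k)$ or $(\ell,p)$, with the following property. For every reward function $F$, distribution $\pi$, and set $O$ of size $\ell$,
\[
\sum_{m=0}^{\ell-1}w_m\Bigl(\sum_{o\in O}\E F(B_m+o)-\ell\,\E F(B_{m+1})\Bigr)\ \ge\ F(O)-\frac1\alpha\,\E F(B_\ell).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $O$ be optimal in hindsight, with total reward $\mathrm{OPT}$. By monotonicity we may take $|O|=\ell$. Let $y_t(v)$ be the observed reward if $v$ is tested in round $t$, and $0$ otherwise. Put $\eta=\eps/\ell$.

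The total weight grows by the factor $1+\eta\langle\pi_t,y_t\rangle$ in round $t$. Also $\ln(1+\eta y)\ge\eta y/(1+\eta)$ for $y\in[0,1]$. Comparing $u_o$ with the total weight gives, for every $o\in V$,
\[
\sum_ty_t(o)\le(1+\eta)\sum_t\langle\pi_t,y_t\rangle+\frac{2\ln n}{\eta}.
\]
Write $\E_t$ for expectation given the past, with $B_m$ drawn from $\pi_t$. Then $\E_ty_t(v)=\frac\eps nX_t(v)$, where $X_t(v)=\sum_mw_m\E_tF_t(B_m+v)$. Moreover,
\[
\langle\pi_t,X_t\rangle=\textstyle\sum_mw_m\E_tF_t(B_{m+1})\le\E_tF_t(B_\ell).
\]
Let $\Gamma=\E\sum_t\E_tF_t(B_\ell)$ and $\Lambda=2\ell^2n\ln n/\eps^2$. Taking expectations and summing over $o\in O$ yields
\[
\E\sum_t\Bigl(\sum_{o\in O}X_t(o)-\ell\langle\pi_t,X_t\rangle\Bigr)\le\eps\Gamma+\Lambda .
\]
By Lemma~\ref{lem:lin}, the left side is at least $\mathrm{OPT}-\Gamma/\alpha$. The expected reward of the algorithm is therefore at least
\[
(1-\eps)\Gamma\ge\frac{\alpha(1-\eps)}{1+\alpha\eps}(\mathrm{OPT}-\Lambda)\ge(\alpha-2\eps)\mathrm{OPT}-\Lambda .
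\]
For the last claim, $r^\ell\le\exp(-(p+1)-(p+1)^2/(2\ell))$ implies $\alpha\ge\alpha_p+\Omega(1/\ell)$.
\end{proof}

\section{A Matching Lower Bound}

\subsection{Description of the Construction}\label{sec:construction}

\spara{Gadgets.}
A \emph{gadget} consists of disjoint finite sets $\calD$ of \emph{decoy roles} and $\calP$ of \emph{planted roles}, and a monotone function $g:2^{\calD\cup\calP}\to[0,1]$ with $g(\calP)=1$. It must satisfy two conditions.
\begin{itemize}
\item[(G1)] For every $W\subseteq\calD$, we have $\sum_{x\in\calP}[g(W+x)-g(W)]=\sum_{x\in\calD}[g(W+x)-g(W)]$.
\item[(G2)] Suppose each element of $V$ is given at most one role. Then the model has an instance whose reward on $S$ is $g(\text{roles held by }S)$. All singletons are feasible in it. Its objective is a coverage function $\sum_jc_j\min\{1,|I\cap A_j|\}$, where $\sum_jc_j=1$ and the number of terms depends only on the gadget.
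\end{itemize}
The \emph{value} of the gadget is $\rho=\E g(W)$, where $W\subseteq\calD$ contains each decoy role independently with probability $1-1/e$.

\spara{The Grid Gadget, for $\Card(k)$.}
The decoy roles are the $2k-1$ rows of a grid, and the planted roles are its $k$ columns. Let $g(W)$ be the largest fraction of cells covered by at most $k$ lines of $W$. Condition (G2) holds with one term per cell.

To check (G1), let $W$ consist of $j$ rows. If $j<k$, both sides equal the uncovered fraction $1-j/(2k-1)$. If $j\ge k$, another row adds nothing. A column with $k-1$ rows covers $(k-1)k+k=k^2$ cells, exactly as $k$ rows do, so a column adds nothing either. Rows alone never cover more than $k^2$ cells, so $\rho\le k/(2k-1)$.

\spara{The Star Gadget, for $\Mat(p)$.}
Let $|\calD|=p+1$ and $\calP=\{x_0,\dots,x_p\}$. There are items $0,\dots,p$, each of weight $1/(p+1)$. Role $x_j$ covers item $j$, and every decoy role covers item $0$. For $j\in[p]$, the $j$th matroid allows at most one element with a role in $\calD+x_j$. This realizes
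\[
g(W)=\max\{\one[W\cap\calD\ne\emptyset],\,|W\cap\calP|\}/(p+1).
\]
Both sides of (G1) equal $1$ if $W=\emptyset$, and $0$ otherwise. The value is $\rho=\alpha_p$.

\spara{Ensembles.}
Fix an integer $k\ge2$. In $\Card(k)$ it is the given constraint, and in $\Mat(p)$ it is arbitrary. In both models the constraint $|I|\le k$ is allowed. Let $n\ge2\ell$, and fix a hidden set $O$ of size $\ell$.

An \emph{ensemble} is a finite positive measure $\mu$ on instances, with the following symmetry: for $|S|\le\ell$, the image of $\mu$ under $(f,\calI)\mapsto F(S)$ depends only on $a=|S\cap O|$ and $s=|S|$. We denote this image by $L_\mu(a,s)$. We drop the bound $f\le1$ until the end, and require $f(V)\ge1$ instead. The \emph{defect} and the \emph{cost} of $\mu$ are
\[
\partial\mu(a,s)=L_\mu(a,s)-L_\mu(0,s),\qquad \mathrm{cost}(\mu)=\int f(V)\,d\mu .
\]
We consider the defect only for $1\le s\le\ell$ and $0\le a\le\min\{k,s\}$. Both quantities are linear in $\mu$. The cost bounds the total mass of $\mu$, and also $\int F(S)\,d\mu$ for every $S$. Our goal is an ensemble with zero defect in which $O$ is much better than the sets disjoint from it.

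\spara{The Planted Ensemble.}
Given a gadget, $\eta\in(0,1)$ and $M\ge e$, define $\mu_0$ by the following independent choices.
\begin{enumerate}
\item Assign the planted roles to distinct, uniformly random elements of $O$.
\item Each element outside $O$ independently receives one decoy role, each with probability $1/\ell$, or no role with the remaining probability.
\item Put each element of $V$ in a set $Z$ independently with probability $\eta/\ell$.
\item Choose $\xi\in[1,M]$ according to the measure $d\xi/\xi^2$.
\end{enumerate}
Use the constraint given by (G2), and the objective
\[
f(I)=\min\{1,|I|\}+\xi\textstyle\sum_jc_j\min\{1,|I\cap(A_j\cup Z)|\}.
\]
The reward of a nonempty set $S$ is $1+\xi$ if $S$ meets $Z$, and $1+\xi\,g(\text{roles held by }S)$ otherwise.

\subsection{Main Result}

\begin{theorem}\label{thm:lb}
Fix $k\ge2$. Let $\alpha>k/(2k-1)$ in $\Card(k)$, or let $\alpha>\alpha_p$ in $\Mat(p)$. There are constants $c>0$ and $\ell_0$ such that the following holds for all $\ell\ge\ell_0$, $n\ge2\ell$ and $T\le c\,(n/\ell^2)^{k+1}$. For every learner there is a distribution of instances such that, on $T$ independent draws from it,
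\[
\E[\Reg_{\alpha,T}]\ge cT .
\]
The objectives are \WTP{} functions whose number of terms and parameters are bounded by constants. All matroids are partition matroids.
\end{theorem}

The proof uses two lemmas. For a signed measure $\nu$ on $[1,\infty)$, put $\|\nu\|=\int_{(1,\infty)}z\,|\nu|(dz)$. Throughout, ``sufficiently large $\ell$'' is independent of $n$.

\spara{Defect of the planted ensemble.}
The value of $\mu_0$ grows like $\ln M$. The first lemma, proved in Appendix~\ref{app:planted}, shows that the part of its defect that is linear in $a$ does not grow with $M$.

\begin{lemma}\label{lem:planted}
There is a constant $A$, depending only on the gadget and $k$, such that the following holds for all $\eta$ and $M$ and all sufficiently large $\ell$.
\begin{enumerate}
\item[(a)] The mass of $\mu_0$ is at most $1$, and $\int F(O)\,d\mu_0\ge\ln M$. If $S\cap O=\emptyset$ and $|S|\le\ell$, then $\int F(S)\,d\mu_0\le1+(\rho+2\eta)\ln M$.
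\item[(b)] Define $q_D$ by $1-q_D=(1-\eta/\ell)(1-|D|/\ell)$. Then
\[
\partial\mu_0(a,s)=\sum_{D\subseteq\calD}\sum_{i=1}^k(1-q_D)^s\binom ai\ell^{-i}\,\nu_{D,i},
\]
where the $\nu_{D,i}$ are signed measures of total mass zero on $[1,1+M]$. They satisfy $\|\nu_{D,1}\|\le A$, and $\|\nu_{D,i}\|\le A\ln M$ for $i\ge2$.
\end{enumerate}
\end{lemma}

\spara{Exact cancellation.}
The second lemma, proved in Appendix~\ref{app:cancel}, cancels each term of this sum. The linear terms have a bounded price, and the others are arbitrarily cheap.

\begin{lemma}\label{lem:cancel}
Let $q=q(\ell)$ satisfy $\ell q\to\lambda>0$ as $\ell\to\infty$. There is a constant $\kappa=\kappa(k,\lambda)$ such that the following holds for every $\tau>0$ and all sufficiently large $\ell$. For every $i\in[k]$ and every signed measure $\nu$ of total mass zero on $[1,1+M]$, there is an ensemble with defect
\[
-(1-q)^s\binom ai\ell^{-i}\,\nu .
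\]
Its cost is at most $\kappa\|\nu\|$ if $i=1$, and at most $\tau\|\nu\|$ if $i\ge2$. Its instances have the constraint $|I|\le k$ and \WTP{} objectives with $f(V)\le2(1+M)$. Their number of terms and parameters are bounded in terms of $k,\lambda,\tau$ and $M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\spara{Choice of the ensemble.}
Take the gadget of the model, and choose $\eta\in(0,1)$ with $\rho+3\eta\le\alpha$. We have $\ell q_D\to|D|+\eta>0$. Let $\kappa$ be the largest constant that Lemma~\ref{lem:cancel} gives for these limits, and set $A'=2^{|\calD|}(\kappa+k)A$. This number does not depend on $M$. Choose $M\ge e$ with $\eta\ln M\ge A'+2$, put $\tau=1/\ln M$, and take $\ell_0$ large enough for both lemmas.

Cancel each term in Lemma~\ref{lem:planted}(b) by Lemma~\ref{lem:cancel}, and add the resulting ensembles to $\mu_0$. Their total cost is at most $A'$. The sum $\mu$ has zero defect and mass at most $1+A'$. For every $S$ disjoint from $O$ with $|S|\le\ell$,
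\[
\alpha\int F(O)\,d\mu-\int F(S)\,d\mu\ \ge\ \eta\ln M-1-A'\ \ge\ 1 .
\]
Normalize $\mu$ to a probability distribution, and divide all objectives by $2(1+M)$, so that $f\le1$. Let $m_1$ be the expected reward of $O$. Let $m_0$ be the largest expected reward of a set disjoint from $O$ with at most $\ell$ elements. Then $\alpha m_1-m_0\ge2c$, where $c=1/(4(1+M)(1+A'))$.

\spara{Regret.}
Relabel $V$ by a uniformly random permutation, so that $O$ is a uniformly random $\ell$-set. Since the defect is zero, the reward of a set $S$ with $|S\cap O|\le k$ has a law $L_{|S|}$ that does not depend on $O$. This law has mean at most $m_0$.

Consider an ideal run of the learner, in which the feedback on $S_t$ is always drawn from $L_{|S_t|}$. It can be coupled with the real run so that the two agree until a set with $|S_t\cap O|>k$ is played. In the ideal run, $S_t$ is independent of $O$. So the runs separate with probability at most
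\[
T\binom{\ell}{k+1}(\ell/n)^{k+1}\le T(\ell^2/n)^{k+1}\le c .
\]
Rewards lie in $[0,1]$, so the learner's expected total reward is at most $T(m_0+c)$. The best set in hindsight has expected total reward at least $Tm_1$. Hence $\E[\Reg_{\alpha,T}]\ge cT$ on average over the permutation, and therefore for some fixed permutation.
\end{proof}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] In $\Mat(p)$, a factor $\alpha$ is learnable with some exponents if and only if $\alpha\le\alpha_p$.
\item[(b)] If $\alpha<1/2$, then $\alpha$ is learnable in $\Card(k)$ with exponents $(3,1)$ for all large $k$, in polynomial time. If $\alpha>1/2$, then for any exponents and all large $k$, it is not learnable in $\Card(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The positive statements follow from Theorem~\ref{thm:alg}. For (b), take $\eps$ to be a small constant; we check the exponents below. For the negative statements, given $(C,\gamma)$, take $k$ so large that $\gamma(k+1)>C$ and, in (b), $k/(2k-1)<\alpha$. Apply Theorem~\ref{thm:lb} with $\ell=\ell_0$ and $T=\lfloor c(n/\ell_0^2)^{k+1}\rfloor$. As $n\to\infty$, the regret $cT$ is not $O(n^CT^{1-\gamma})$.

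It remains to remove the logarithm from the bound $O(\ell^2n\log n)$ in (b). In the proof of Theorem~\ref{thm:alg}, compare $\sum_{o\in O}\ln u_o$ with the total weight, using $\prod_{o\in O}u_o\le(\|u\|_1/\ell)^\ell$. This replaces $\ln n$ by $\ln(n/\ell)$, and $\ell^2n\ln(n/\ell)\le n^3$.
\end{proof}

\spara{Separation from Full Information.}
\citet{nsit} prove that \texttt{RAOCO} runs in polynomial time and has $(1-1/e)(1-e^{-k}k^k/k!)$-regret $O(\ell\sqrt{nT})$ in $\Card(k)$, for \WTP{} objectives with a bounded number of terms and bounded parameters. For $k\ge8$ this factor exceeds $k/(2k-1)$. So at this factor, on the instances of Theorem~\ref{thm:lb} with $\ell=\ell_0$, the average regret of \texttt{RAOCO} becomes negligible once $T\gg n$. Every bandit learner needs $\Omega(n^{k+1})$ rounds.

The proof of Theorem~\ref{thm:lb} is unchanged if the learner is also told the entire distribution of the reward of $S_t$. In particular, an exact oracle for the expected first-stage objective on feasible sets does not help.

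\section{Conclusion}

With bandit feedback, the approximation threshold of \texttt{O2SSM} is $1/2$ for large cardinality constraints, and $(1-e^{-(p+1)})/(p+1)$ when each objective has its own $p$ matroids. One exponential-weights algorithm reaches both thresholds for all monotone submodular objectives. The lower bound turns any gadget satisfying (G1) and (G2) into an impossibility result at the gadget's value.

\spara{Limitations and Future Directions.}
For fixed $k$, a gap of $O(1/k)$ remains between our two bounds. The matching bound for matroids uses constraints that change between rounds. For a single matroid known to the learner, our results place the worst-case threshold in $[\frac12(1-e^{-2}),\frac12]$. The constant $c$ in Theorem~\ref{thm:lb} is very small, because $M$ is large. We also do not treat intermediate feedback, such as observing which elements the second stage selects.

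\begin{thebibliography}{99}\small
\bibitem[Auer et~al.(2002)]{auer} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32(1), 2002.
\bibitem[Balkanski et~al.(2016)]{balkanski} E.~Balkanski, B.~Mirzasoleiman, A.~Krause, and Y.~Singer. Learning sparse combinatorial representations via two-stage submodular maximization. In \emph{ICML}, 2016.
\bibitem[Brualdi(1969)]{brualdi} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1, 1969.
\bibitem[Fujii and Soma(2018)]{fujii} K.~Fujii and T.~Soma. Fast greedy algorithms for dictionary selection with generalized sparsity constraints. In \emph{NeurIPS}, 2018.
\bibitem[Han et~al.(2021)]{han} Y.~Han, Y.~Wang, and X.~Chen. Adversarial combinatorial bandits with general non-linear reward functions. In \emph{ICML}, 2021.
\bibitem[Nemhauser and Wolsey(1978)]{nw} G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3(3), 1978.
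\bibitem[Nemhauser et~al.(1978)]{nwf} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Program.}, 14, 1978.
\bibitem[Nikolaou et~al.(2025)]{nsit} I.~Nikolaou, M.~Stouras, S.~Ioannidis, and E.~Terzi. Online two-stage submodular maximization. In \emph{NeurIPS}, 2025. arXiv:2510.19480.
\bibitem[Nikolaou and Terzi(2026)]{nt} I.~Nikolaou and E.~Terzi. Efficient online submodular maximization with bandit feedback. arXiv:2611.11808, 2026.
\bibitem[Pasteris et~al.(2024)]{pasteris} S.~Pasteris, A.~Rumi, F.~Vitale, and N.~Cesa-Bianchi. Sum-max submodular bandits. In \emph{AISTATS}, 2024.
\bibitem[Rockafellar(1970)]{rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem[Stan et~al.(2017)]{stan} S.~Stan, M.~Zadimoghaddam, A.~Krause, and A.~Karbasi. Probabilistic submodular maximization in sub-linear time. In \emph{ICML}, 2017.
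\bibitem[Stobbe and Krause(2010)]{stobbe} P.~Stobbe and A.~Krause. Efficient minimization of decomposable submodular functions. In \emph{NeurIPS}, 2010.
\bibitem[Streeter and Golovin(2008)]{streeter} M.~Streeter and D.~Golovin. An online algorithm for maximizing submodular functions. In \emph{NeurIPS}, 2008.
\bibitem[Tajdini et~al.(2024)]{tajdini} A.~Tajdini, L.~Jain, and K.~Jamieson. Nearly minimax optimal submodular maximization with bandit feedback. In \emph{NeurIPS}, 2024.
\bibitem[Vondr\'ak(2013)]{vondrak} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.
\bibitem[Wan and Zhang(2026)]{wanzhang} Z.~Wan and Z.~Zhang. Bandit submodular maximization under matroid constraints: Learning compressed exchange policy. arXiv:2608.24627, 2026.
\bibitem[Yang et~al.(2021)]{yang} R.~Yang, S.~Gu, C.~Gao, W.~Wu, H.~Wang, and D.~Xu. A constrained two-stage submodular maximization. \emph{Theoret. Comput. Sci.}, 853, 2021.
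\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:lin}}\label{app:lin}

Throughout, $G_m=\E F(B_m)$, so that $0=G_0\le G_1\le\dots\le G_\ell$.

\subsection{Matroid Constraints}

We first prove the insertion inequality
\begin{equation}\label{eq:ins-mat}
\sum_{o\in O}[F(S+o)-F(S)]\ge F(O)-(p+1)F(S).
\end{equation}
Let $I$ and $I^*$ attain $F(S)$ and $F(O)$. In the $j$th matroid, extend them to bases $B$ and $B'$, and let $\sigma_j:B'\to B$ be an exchange bijection. For $o\in I^*\setminus I$, put $X_o=I\cap\{\sigma_1(o),\dots,\sigma_p(o)\}$. The set $(I\setminus X_o)+o$ is feasible, so by submodularity
\[
F(S+o)-F(S)\ge f(o\mid I)-[f(I)-f(I\setminus X_o)].
\]
No element lies in more than $p$ of the sets $X_o$. Sum over $o\in I^*\setminus I$ and apply \eqref{eq:sub1} and \eqref{eq:sub2}. The remaining terms of \eqref{eq:ins-mat} are nonnegative, so \eqref{eq:ins-mat} follows.

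It now suffices to find $w$ with
\[
\sum_mw_m\bigl[\ell(G_{m+1}-G_m)+(p+1)G_m\bigr]\le G_\ell/\alpha .
\]
If $r=0$, then $\ell\le p+1=1/\alpha$, and $w_{\ell-1}=1$ works. Otherwise take $w_m=r^{\ell-1-m}/(\ell\alpha)$, which sums to $1$. The bracket equals $\ell(G_{m+1}-rG_m)$, and the sum telescopes to $G_\ell/\alpha$.

\subsection{Cardinality Constraints}

Let $H(S)=\max\{f(I):I\subseteq S,\ |I|\le k-1\}$, and let $\theta(S)=k\,(F(S)-H(S))\ge0$. Thus $\theta(S)/k$ is the value of the last second-stage slot.

\begin{lemma}\label{lem:insdel}
For all sets $S$ and $O$,
\begin{align}
\sum_{o\in O}[F(S+o)-F(S)]&\ge F(O)-F(S)-\theta(S),\label{eq:ins}\\
\sum_{v\in S}[H(S)-H(S-v)]&\le F(S)-\theta(S).\label{eq:del}
\end{align}
\end{lemma}

\begin{proof}
Let $J$ attain $H(S)$, and let $I^*$ attain $F(O)$. For $o\in I^*$,
\[
F(S+o)-F(S)\ge f(J+o)-F(S)=f(o\mid J)-\theta(S)/k .
\]
Summing over the at most $k$ elements of $I^*$ and using \eqref{eq:sub1} gives \eqref{eq:ins}.

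If $|S|<k$, then \eqref{eq:del} is a case of \eqref{eq:sub2}. Otherwise, take $|J|=k-1$, and let $I$ attain $F(S)$ with $|I|=k$. Choose an injection $\sigma:J\to I$ that is the identity on $I\cap J$, and let $u$ be the element of $I$ outside its image. For $v\in J$, the set $I-\sigma(v)$ has size $k-1$ and avoids $v$. Hence $H(S-v)\ge f(I-\sigma(v))$. Also $H(S)\ge f(I-u)$. By \eqref{eq:sub2},
\[
H(S)+\sum_{v\in J}H(S-v)\ge\sum_{x\in I}f(I-x)\ge(k-1)F(S).
\]
Only elements of $J$ contribute to the left side of \eqref{eq:del}. That side is therefore at most $kH(S)-(k-1)F(S)=F(S)-\theta(S)$.
\end{proof}

Put $\theta_m=\E\theta(B_m)$. The left side of \eqref{eq:del} is nonnegative, so $\theta\le F$. Hence
\begin{equation}\label{eq:C1}
0=G_0\le\dots\le G_\ell,\qquad 0\le\theta_m\le G_m,\qquad \theta_m=0\ \text{ for } m<k .
\end{equation}
Omitting any one of $m$ draws leaves a set distributed as $B_{m-1}$, and omitting a repeated draw changes nothing. So $m\,(\E H(B_m)-\E H(B_{m-1}))$ is at most the expectation of the left side of \eqref{eq:del} at $S=B_m$. Since $\E H(B_m)=G_m-\theta_m/k$, this gives
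\begin{equation}\label{eq:C2}
m(G_m-G_{m-1})-\frac mk(\theta_m-\theta_{m-1})-G_m+\theta_m\le0\qquad(1\le m\le\ell).
\end{equation}

\begin{lemma}\label{lem:seq}
If real sequences satisfy \eqref{eq:C1}, \eqref{eq:C2} and $G_\ell=1$, then some $m<\ell$ has
\[
\ell(G_{m+1}-G_m)+G_m+\theta_m\le2+2/k .
\]
\end{lemma}

\begin{proof}
Suppose not. We compare with the sequences
\[
\bar G_m=\frac{m(2\ell+1-m)}{\ell(\ell+1)},\qquad\bar\theta_m=\frac{2\ell+m(m-1)}{\ell(\ell+1)} .
\]
They satisfy $\bar G_0=0$, $\bar G_\ell=\bar\theta_\ell=1$, and $\ell(\bar G_{m+1}-\bar G_m)+\bar G_m+\bar\theta_m=2$. On them, the left side of \eqref{eq:C2} equals
\[
\frac{2\ell-2m(m-1)/k}{\ell(\ell+1)}\ge-\frac{2m}{k\ell}.
\]
Put $x_m=\bar G_m-G_m$, $y_m=\bar\theta_m-\theta_m$, and $u_m=x_{m-1}-x_m-2/(k\ell)$. Our supposition at index $m-1$, and \eqref{eq:C2}, become
\[
\ell u_m>x_{m-1}+y_{m-1},\qquad \frac mk\,y_{m-1}\ge mu_m+\Bigl(\frac mk-1\Bigr)y_m+x_m .
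\]
We have $x_\ell=0$ and $y_\ell\ge0$. We show that if $m\ge1$ and $x_m,y_m\ge0$, then $x_{m-1}>0$ and $y_{m-1}\ge0$.

Since $x_{m-1}\ge u_m$, the first inequality gives $(\ell-1)u_m>y_{m-1}$. If $m\le k$, then $\theta_{m-1}=0$, so $y_{m-1}\ge0$ and $u_m>0$. If $m>k$, the second inequality gives $y_{m-1}\ge ku_m$. Then $(\ell-1-k)u_m>0$, and $\ell\ge k+1$ forces $u_m>0$ and $y_{m-1}\ge0$. In both cases $x_{m-1}\ge u_m>0$.

By downward induction, $x_0>0$. This contradicts $G_0=\bar G_0=0$.
\end{proof}

The sequences in Lemma~\ref{lem:seq} form a polytope defined by $O(\ell)$ linear constraints. By the minimax theorem, there is one distribution $w$ such that
\[
\sum_mw_m\bigl[\ell(G_{m+1}-G_m)+G_m+\theta_m\bigr]\le(2+2/k)\,G_\ell=G_\ell/\alpha
\]
on the whole polytope, and linear programming finds it. By homogeneity, the inequality holds for all solutions of \eqref{eq:C1} and \eqref{eq:C2}. Together with \eqref{eq:ins} at $S=B_m$, this proves Lemma~\ref{lem:lin}. \qed

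\section{Proof of Lemma~\ref{lem:planted}}\label{app:planted}

\spara{Part (a).}
We have $\int_1^M\xi^{-2}d\xi\le1$ and $\int_1^M\xi\cdot\xi^{-2}d\xi=\ln M$. The set $O$ holds every planted role, so its reward is $1+\xi$.

Let $S$ be disjoint from $O$. By monotonicity we may take $|S|=\ell$. Then $S$ meets $Z$ with probability at most $\eta$. It misses all roles in a given $D\subseteq\calD$ with probability $(1-|D|/\ell)^\ell\to e^{-|D|}$. So its set of roles converges in distribution to the random set in the definition of $\rho$. This proves (a).

\spara{Expanding the reward distribution.}
By M\"obius inversion, the functions $W\mapsto\one[W\cap(D\cup P)=\emptyset]$, for $D\subseteq\calD$ and $P\subseteq\calP$, form a basis of the functions on $2^{\calD\cup\calP}$. Write $\delta_y$ for the unit mass at $y$. There are then signed measures $\sigma_{D,P}$, supported on the finitely many values of $g$, such that
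\[
\delta_{g(W)}=\sum_{D,P}\sigma_{D,P}\,\one[W\cap(D\cup P)=\emptyset].
\]
By uniqueness of the expansion, $\sigma_{D,P}$ has total mass $1$ if $D=P=\emptyset$, and $0$ otherwise. Likewise, its first moment $m_{D,P}$ is the corresponding coefficient of $g$.

For $W\subseteq\calD$, the left and right sides of (G1) are
\[
-\sum_{D,P}|P|\,m_{D,P}\one[W\cap D=\emptyset]\qquad\text{and}\qquad-\sum_{D,P}|D|\,m_{D,P}\one[W\cap D=\emptyset].
\]
They agree for all $W\subseteq\calD$, so by linear independence
\begin{equation}\label{eq:balance}
\sum_P(|D|-|P|)\,m_{D,P}=0\qquad\text{for every }D\subseteq\calD .
\end{equation}

A set $S$ with parameters $(a,s)$ misses all roles in $D\cup P$ with probability
\[
(1-|D|/\ell)^{s-a}\prod_{j=0}^{|P|-1}\frac{\ell-a-j}{\ell-j}.
\]
So the law of $g(\text{roles held by }S)$ is $\sum_D(1-|D|/\ell)^s\,\Phi_D(a/\ell)$, where
\[
\Phi_D(u)=(1-|D|/\ell)^{-\ell u}\sum_P\sigma_{D,P}\prod_{j=0}^{|P|-1}\Bigl(1-\frac u{1-j/\ell}\Bigr).
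\]
The total mass of $\Phi_D(u)$ does not depend on $u$. As $\ell\to\infty$, $\Phi_D$ and each of its derivatives converge uniformly on $[0,1]$ to those of
\[
\phi_D(u)=e^{|D|u}\sum_P(1-u)^{|P|}\sigma_{D,P}.
\]
For $a\le k$, Newton's forward difference formula gives
\[
\Phi_D(a/\ell)-\Phi_D(0)=\sum_{i=1}^k\binom ai\ell^{-i}\omega_{D,i}.
\]
Here $\omega_{D,i}$ is $\ell^i$ times the $i$th forward difference of $\Phi_D$ at $0$, with step $1/\ell$. It has total mass zero, and it converges to $\phi_D^{(i)}(0)$. By \eqref{eq:balance}, the measure $\phi_D'(0)=\sum_P(|D|-|P|)\sigma_{D,P}$ has first moment zero.

\spara{The effect of the random scale.}
Let $\calT$ be the linear map that sends $\delta_y$ to the image of $d\xi/\xi^2$ on $[1,M]$ under $\xi\mapsto1+\xi y$. The event that $S$ misses $Z$ has probability $(1-\eta/\ell)^s$, and on its complement the reward does not depend on $a$. So the formula in (b) holds with $\nu_{D,i}=\calT\omega_{D,i}$. These measures have total mass zero and are supported on $[1,1+M]$.

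It remains to bound their norms. Let $\omega=\sum_y\omega_y\delta_y$ be supported on the values of $g$, and put $|\omega|=\sum_y|\omega_y|$. Then
\begin{equation}\label{eq:crude}
\|\calT\omega\|\le|\omega|\int_1^M(1+\xi)\,\xi^{-2}d\xi\le(1+\ln M)\,|\omega|.
\end{equation}
This gives the bound for $i\ge2$, because $\omega_{D,i}$ converges to a limit that depends only on the gadget.

For $u>0$, the density of $\calT\omega$ at $1+u$ is
\[
u^{-2}\sum_{y:\ y\le u\le My}y\,\omega_y .
\]
Let $y_0$ be the least positive value of $g$. If $\omega$ has first moment zero, this density vanishes for $1\le u\le My_0$. In that case
\[
\|\calT\omega\|\le|\omega|\Bigl(\int_{y_0}^1+\int_{My_0}^M\Bigr)\frac{1+u}{u^2}\,du\le|\omega|\Bigl(\frac2{y_0}+2\ln\frac1{y_0}\Bigr),
\]
which does not depend on $M$. Apply this bound to $\phi_D'(0)$, and apply \eqref{eq:crude} to $\omega_{D,1}-\phi_D'(0)$, which tends to $0$. This gives $\|\nu_{D,1}\|\le A$ for all sufficiently large $\ell$. \qed

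\section{Proof of Lemma~\ref{lem:cancel}}\label{app:cancel}

We first build \WTP{} objectives whose reward switches between two nearby values. We then chain them to move probability between distant values. A convexity argument shows that their mixtures produce the required dependence on $a$.

\spara{Step 1: Switches.}
Let $K\ge k$ and $J\in[k]$, and let $R,Q\subseteq V$ with $|Q|\le K$. Call a set $I$ \emph{on} if $I\cap R\ne\emptyset$ or $|I\cap Q|\ge J$, and \emph{off} otherwise. Let $\mathcal U$ be the family of subsets of $Q\setminus R$ with fewer than $J$ elements. Then $I$ is off exactly when $I\cap(R\cup Q)\in\mathcal U$. We have $|\mathcal U|\le N$, where $N=kK^{J-1}$.

Put $\beta=1/(2k+2)$. For $U\in\mathcal U$, let
\[
h_U(I)=|I\cap U|-|I\cap((R\cup Q)\setminus U)|.
\]
This integer is at most $|U|$, with equality exactly when $I\cap(R\cup Q)=U$. For $j\in[k]$, define
\[
\chi_{U,j}(I)=\min\bigl\{j+\beta(|U|-1),\ |I|+\beta h_U(I)\bigr\}+\min\bigl\{j+\tfrac12,\ |I|-\beta h_U(I)\bigr\}.
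\]
Every element has weight between $1-\beta$ and $1+\beta$ in both terms, so $\chi_{U,j}$ is a \WTP{} function. There are three cases.
\begin{itemize}
\item If $|I|<j$, neither threshold is exceeded, and $\chi_{U,j}(I)=2|I|$.
\item If $|I|=j$, the second threshold is not exceeded. So $\chi_{U,j}(I)=2j-\beta\,\one[I\cap(R\cup Q)=U]$.
\item If $|I|>j$, both linear forms are at least $(j+1)(1-\beta)\ge j+\frac12$. So both thresholds are reached, and $\chi_{U,j}(I)$ is a constant that is at most $2j+1$.
\end{itemize}
Let $\Delta=\beta/(2kN)$ and $1\le z\le z'\le(1+\Delta)z$. Put $\zeta=(z'-z)/\beta$, so that $\zeta\le z'/(2kN)$. Define
\[
f_j(I)=\zeta\sum_{U\in\mathcal U}\chi_{U,j}(I)+\Bigl(\frac{z'}j-2\zeta|\mathcal U|\Bigr)\min\{j,|I|\}.
\]
The coefficients are nonnegative, so $f_j$ is a \WTP{} function with at most $2N+1$ terms. On sets of size $j$, it equals $z'$ if the set is on and $z$ if it is off. On sets of any other size, it depends only on the size. Also $1\le f_j(V)\le z'+\zeta|\mathcal U|\le2z'$.

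Under the constraint $|I|\le k$, the reward of $S$ is the maximum of $f_j$ over its subsets of size $\min\{s,k\}$. Since $J\le k$, the set $S$ is on exactly when one of these subsets is on. So if $\min\{s,k\}=j$, the reward is $z'$ when $S$ is on and $z$ when it is off. If $\min\{s,k\}\neq j$, the reward depends on $S$ only through $s$.

Now draw $(R,Q)$ from a distribution that is invariant under the permutations of $V$ preserving $O$. Add up the laws of $f_1,\dots,f_k$. This is an ensemble of cost at most $2kz'$. Its defect is $\psi(a,s)(\delta_{z'}-\delta_z)$, where
\[
\psi(a,s)=\Pr[S\text{ is on}]-\Pr[S_0\text{ is on}].
\]
Here $S$ has parameters $(a,s)$, and $S_0$ has parameters $(0,s)$.

\spara{Step 2: Chains.}
Given $z>1$, add up these ensembles along the sequence $z_t=\min\{z,(1+\Delta)^t\}$, from $z_0=1$ until it reaches $z$. The defects telescope to $\psi(a,s)(\delta_z-\delta_1)$. The values $z_t$ sum to at most $3z/\Delta$. So the cost is at most $6kz/\Delta=\kappa_0K^{J-1}z$, where $\kappa_0=12k^3(2k+2)$.

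\spara{Step 3: The achievable defects.}
Call $v\in\mathbb R^k$ \emph{achievable} if, for every $z>1$, some nonnegative combination of such chains has cost at most $\kappa_0z$ and defect
\[
(1-q)^s\sum_{i=1}^kv_i\binom ai\ell^{-i}\,(\delta_z-\delta_1).
\]
The achievable vectors form a convex set containing $0$. We use two kinds of distribution for $(R,Q)$.

In the first kind, $R$ contains each element of $V$ independently with probability $q$. The set $Q$ is an independent, uniformly random $K$-subset of $O$. Then $\psi(a,s)=(1-q)^s\Pr[|S\cap Q|\ge J]$. By inclusion--exclusion, for $a\le k$,
\[
\Pr[|S\cap Q|\ge J]=\sum_{i=J}^k(-1)^{i-J}\binom{i-1}{J-1}\binom ai\binom Ki\Big/\binom\ell i .
\]
Scaling the chain by $K^{1-J}$ gives an achievable vector. As $\ell\to\infty$, it converges to the vector $v^{K,J}$ with
\[
v^{K,J}_i=(-1)^{i-J}\binom{i-1}{J-1}\frac{K(K-1)\cdots(K-i+1)}{K^{J-1}}\quad(i\ge J),\qquad v^{K,J}_i=0\quad(i<J).
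\]

In the second kind, $R$ contains each element of $V\setminus O$ independently with probability $q$, while $Q=\emptyset$ and $J=1$. Then
\[
\psi(a,s)=(1-q)^s-(1-q)^{s-a}=-(1-q)^s\sum_{i\ge1}\binom ai\Bigl(\frac q{1-q}\Bigr)^i .
\]
This gives an achievable vector that converges to the vector $v^-$ with $v^-_i=-\lambda^i$.

Let $\mathcal C$ be the convex hull of $0$, $v^-$, and all $v^{K,J}$ with $K\ge k$ and $J\in[k]$. We claim that
\begin{equation}\label{eq:slab}
\{x\in\mathbb R^k:-\lambda<x_1<k\}\ \subseteq\ \operatorname{int}\mathcal C .
\end{equation}
Let $y\ne0$ satisfy $\langle y,x\rangle\le1$ for all $x\in\mathcal C$, and let $i$ be the largest index with $y_i\ne0$. Suppose $i\ge2$. As $K\to\infty$,
\[
\langle y,v^{K,i}\rangle\sim y_iK\qquad\text{and}\qquad\langle y,v^{K,i-1}\rangle\sim-(i-1)\,y_iK^2 .
\]
One of these tends to $+\infty$, which is a contradiction. So $y$ is a multiple of the first unit vector $\mathbf e_1$. Testing against $v^{k,1}$ and $v^-$ gives $-1/\lambda\le y_1\le1/k$.

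The closure of a convex set containing $0$ is the polar of its polar. So the closure of $\mathcal C$ contains the slab $-\lambda\le x_1\le k$. A convex set in $\mathbb R^k$ has the same interior as its closure, and \eqref{eq:slab} follows. For these two facts, see \citet[Theorems 14.5 and 6.3]{rock}.

An interior point of $\mathcal C$ lies in the interior of a simplex with vertices in $\mathcal C$. Each vertex is a convex combination of finitely many of the generating vectors. For large $\ell$, the same combinations of the corresponding achievable vectors form a nearby simplex, which still contains the point. So every fixed point of the open slab is \emph{exactly} achievable for all sufficiently large $\ell$, using finitely many values of $K$.

Apply this to the points $\pm\frac12\min\{\lambda,1\}\,\mathbf e_1$, and to the points $\pm(\kappa_0/\tau)\,\mathbf e_i$ for $i\ge2$. After rescaling, we obtain for every $i\in[k]$ and $z>1$ ensembles $\mu^+_{i,z}$ and $\mu^-_{i,z}$ with defects
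\[
\pm(1-q)^s\binom ai\ell^{-i}(\delta_z-\delta_1).
\]
For $i=1$ their cost is at most $\kappa z$, where $\kappa=2\kappa_0/\min\{\lambda,1\}$. For $i\ge2$ it is at most $\tau z$.

\spara{Step 4: General measures.}
Since $\nu$ has total mass zero, $\nu=\int_{(1,1+M]}(\delta_z-\delta_1)\,\nu(dz)$. Let $\nu^+$ and $\nu^-$ be its positive and negative parts. The ensemble
\[
\int_{(1,1+M]}\mu^-_{i,z}\,\nu^+(dz)+\int_{(1,1+M]}\mu^+_{i,z}\,\nu^-(dz)
\]
has the required defect and cost. Each of its objectives is a switch from Step 1, with $z'\le1+M$ and with $K$ in a finite set determined by $k$, $\lambda$ and $\tau$. This gives the remaining claims. \qed

\end{document}
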